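\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ang}[1]{\langle#1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

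\begin{document}

\title{On infinite sumsets in the quaternion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every set $\CA$ of primes of positive upper relative density there are an infinite set $B\subseteq\Z^4$ and a vector $t\in\Z^4$ such that $|b+b'+t|^2\in\CA$ for all distinct $b,b'\in B$. In particular, the prime elements of the Hurwitz quaternions contain the sum of two infinite sets, unconditionally. The density statement is false with $\Z^2$ in place of $\Z^4$.

The proof rests on a dense model for $\CA$ with values in a Hilbert space, and on a formula for two-point correlations that remains valid in the presence of Maynard--Tao sieve weights.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s conjectured that every set of integers of positive upper density contains a sumset $B+C$ with $B$ and $C$ infinite. This was confirmed by Moreira, Richter and Robertson~\cite{MRR}. Together with Kra~\cite{KMRR}, they later found in any such set the stronger pattern $\{b+b'+t\colon b,b'\in B,\ b\neq b'\}$ with $B$ infinite. It is a well-known open problem whether the primes contain such configurations; see~\cite{KMRR2,TZ}. Granville~\cite{Gr} showed that they do if the prime tuples conjecture is true. Unconditionally, Tao and Ziegler~\cite{TZ} obtained half of an infinite sumset: there are increasing sequences $(b_i)$ and $(c_j)$ such that $b_i+c_j$ is prime whenever $i<j$. See also~\cite[Section 13]{LS} for a recent refinement.

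The same question can be asked of the prime elements in the Gaussian integers and in the Hurwitz quaternions. A Hurwitz quaternion is prime exactly when its norm is a rational prime, so the latter case concerns prime values of
\[
Q(x)\coloneqq x_1^2+x_2^2+x_3^2+x_4^2.
\]
Granville's argument would require arbitrarily many translates of $Q$ to be simultaneously prime infinitely often. This is beyond the available cases of Schinzel's hypothesis, which treat, for instance, linear systems of finite complexity~\cite{GT-linear,GTZ}, linear forms together with one binary quadratic form~\cite{AW}, or a single polynomial in many variables~\cite{DS}. As $Q$ is definite, there are also no isotropic subspaces along which its translates become linear.

In this paper, we settle the quaternion case of the problem. We do so in a stronger form, in which the norms are confined to an arbitrary dense set of primes.

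\begin{theorem}[Sumsets over dense sets of primes]\label{main}
Let $\CA$ be a set of primes with $\limsup_{N\to\infty}|\CA\cap[1,N]|/\pi(N)>0$. Then there exist $t\in\{0,1\}^4$ and an infinite set $B\subseteq\Z^4$ such that
\[
Q(b+b'+t)\in\CA\qquad\text{for all distinct }b,b'\in B.
\]
\end{theorem}

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item There is an infinite set $B$ of Hurwitz quaternions such that $b+b'+1$ is prime for all distinct $b,b'\in B$. In particular, the Hurwitz primes contain the sum of two infinite sets.
\item For $\CA$ as in Theorem~\ref{main}, there are infinite sets $B,C\subseteq\Z^4$ such that every squared distance $|b-c|^2$ with $b\in B$, $c\in C$ lies in $\CA$.
\end{enumerate}
\end{corollary}

No such density theorem holds in the plane.

\begin{proposition}[Failure in dimension two]\label{plane}
There is a set $\CA$ of primes of relative density $1$ such that $\{x\in\Z^2\colon |x|^2\in\CA\}$ contains no sumset $B+C$ with $|B|=2$ and $C$ infinite.
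\end{proposition}

We do not resolve the original problem for the rational primes, nor for the Gaussian primes. We also leave open whether Theorem~\ref{main} has an analogue in dimension three.

\subsection{Proof outline}

We build finite \emph{blocks} $H_1,H_2,\dots\subseteq\Z^4$, one at a time, with the following property. For each $n$ there are many $c\in\Z^4$ such that
\begin{equation}\label{hit}
\text{for every $i\leq n$ there is $b\in H_i$ with }Q(b+c+t)\in\CA.
\end{equation}
The blocks are arranged in a tree, each block being the set of children of one vertex. A point $c$ satisfying~\eqref{hit} singles out a path from the root to a leaf. We attach to some leaf a new block consisting of points $c$ that lead to it, and K\H{o}nig's lemma then produces the set $B$. It is essential that \emph{every} block is hit. For the rational primes one only knows how to hit a positive proportion of the blocks, because the upper bound sieve for prime pairs loses a constant factor.

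To prove~\eqref{hit}, we weight $c$ by the Maynard--Tao sieve~\cite{May,Poly} and compute second moments. This use of blocks goes back to Banks, Freiberg and Maynard~\cite{BFM}. Weights adapted to an unbounded number of blocks appear in~\cite{TZ} and in work of McGrath~\cite{McG} on sums of two squares. What we need is a precise evaluation of the weighted correlation between the events $Q(x)\in\CA$ and $Q(x+k)\in\CA$.

Here the four variables help. A typical fibre of the map $x\mapsto(Q(x),Q(x+k))$ is a sphere containing many lattice points, and we show that the sieve weight attached to the remaining translates averages out on most of these spheres. This step uses nothing about $\CA$ beyond a sieve majorant, as in the transference principle of Green and Tao~\cite{GT-prime}. The correlation then depends only on the densities of $\CA$ in residue classes between consecutive squares. These densities form a dense model, which is bounded by the Brun--Titchmarsh inequality; conditional expectations on more complicated factors are bounded with the help of the same inequality in~\cite{TW}.

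For large $|k|$, the correlation is an ergodic average of the dense model and so is nearly independent of $k$, a phenomenon familiar from the theorem of Furstenberg, Katznelson and Weiss~\cite{FKW} on large distances. It follows that the normalised number of hits is almost the same in all blocks, which gives~\eqref{hit}. Finally, $\CA$ may avoid residue classes to infinitely many moduli, so the congruence conditions have to be chosen adaptively. We do this with a density point argument in $\Zh^\times$.

\subsection{Organisation of the paper}

Section~\ref{sec2} constructs the dense model, and Section~\ref{sec3} sets up the sieve weights. In Section~\ref{sec4} we evaluate the two-point correlations, using a lattice point count proved in Appendix~\ref{app}. In Section~\ref{sec5} we establish~\eqref{hit}, and Section~\ref{sec6} completes the proofs of the results above.

\subsection{Notation}

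The letter $p$ denotes a prime, $e(\alpha)=e^{2\pi i\alpha}$, and $z_+=\max(z,0)$. We regard $Q$ as a form over any commutative ring. The set $\CA$ of Theorem~\ref{main} is fixed, and $\theta(m)$ equals $\log m$ for $m\in\CA$ and $0$ otherwise.

Let $\Zh=\prod_p\Z_p$, and give $U=\Zh^\times$ its Haar probability measure. We write $U(a,q)$ for the set of $a'\in U$ with $a'\equiv a\pmod q$. For an integer $w\geq2$ and a large real number $X$, put
\[
W=\prod_{p\leq w}p^w,\qquad R=X^{1/10000},\qquad \CL=\frac{\varphi(W)}{W}\log R,\qquad f=\frac{\varphi(W)}{W}\theta.
\]
Thus $4\mid W$, and any fixed positive integer divides $W$ once $w$ is large. The symbol $o(1)$ refers to the limit $X\to\infty$ with all other parameters, including $w$, held fixed. The constants in terms such as $O(1/w)$ never depend on $w$.

Fix a smooth function $\psi\colon\R\to[0,1]$ that is supported on $[1/4,2]$ and equals $1$ on $[1/2,1]$. Set $V=\int_{\R^4}\psi(|x|)\rd x$ and $\omega(r)=2\pi^2r^3\psi(r)/V$, so that $\int\omega=1$. For $u\in\Zh^4$ we write
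\[
\E_{x\equiv u}\,G(x)=\frac{W^4}{VX^4}\sum_{\substack{x\in\Z^4\\ x\equiv u\ (\mathrm{mod}\ W)}}\psi(|x|/X)G(x).
\]

\section{A dense model in Hilbert space}\label{sec2}

In this section we replace $\CA$ by a bounded object. For a reduced residue class $\mathfrak a$ modulo $q$ and $j\geq1$, define
\[
g_{\mathfrak a}(j)=\frac{\varphi(q)}{2j+1}\sum_{\substack{j^2\leq m<(j+1)^2\\ m\in\mathfrak a}}\theta(m),
\]
and put $g_{\mathfrak a}(j)=0$ for $j\leq0$. By the Brun--Titchmarsh inequality~\cite{MV}, an interval of length $y>q$ contains at most $2y/(\varphi(q)\log(y/q))$ primes from $\mathfrak a$. Hence
\begin{equation}\label{bt}
0\leq g_{\mathfrak a}(j)\leq5\qquad\text{for all $j$ large in terms of $q$.}
\end{equation}

The hypothesis on $\CA$ gives $\sum_{X^2/4<m\leq X^2}\theta(m)\gg X^2$ along some sequence $X\to\infty$. By diagonalisation, there is a subsequence $\mathcal X$ along which
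\[
\ang{g,g'}\coloneqq\lim_{X\in\mathcal X}\frac1X\sum_j\omega(j/X)g(j)g'(j)
\]
exists for all $g,g'$ in the real span of the constant $1$ and the shifts of the sequences $g_{\mathfrak a}$. From now on $X$ tends to infinity through $\mathcal X$. Let $\mathcal H$ be the separable Hilbert space obtained from this span by dividing out null vectors and completing. We have $\norm{1}=1$, $\norm{g_{\mathfrak a}}\leq5$ and $\ang{g_\Z,1}>0$.

The shift $Tg(j)=g(j+1)$ is a unitary operator on $\mathcal H$. Let $P$ be the orthogonal projection onto its invariant vectors. For real $L\geq1$ put
\[
M_L=\frac1L\sum_{i\in\Z}\sigma(i/L)T^i,\qquad\text{where}\quad\sigma(z)=\frac2\pi(1-z^2)_+^{1/2}.
\]
The operators $M_L$ are uniformly bounded. As $L\to\infty$, they tend to the identity on invariant vectors and to zero on vectors of the form $Tg-g$. These vectors span a dense subspace, so $M_L\to P$ uniformly on compact subsets of $\mathcal H$.

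\begin{proposition}[Dense model]\label{model}
There exist $\delta>0$, a Borel map $v\colon U\to\mathcal H$ with $\norm{v(a)}\leq5$ for all $a$, and a Borel set $E\subseteq U$ of positive measure, such that the following hold.
\begin{enumerate}
\item If $\mathfrak a$ is the class of $a\in U$ modulo $q$, then $g_{\mathfrak a}$ is the mean of $v$ over $U(a,q)$.
\item We have $\norm{Pv(a)}\geq\delta$ for all $a\in E$.
\item For every $\eps>0$ there are $q\in\N$ and $L_0\geq1$ such that
\[
\norm{v(a)-v(a')}\leq\eps\qquad\text{and}\qquad\norm{M_Lv(a)-Pv(a)}\leq\eps
\]
whenever $a,a'\in E$, $a\equiv a'\pmod q$ and $L\geq L_0$.
\item For every $a\in E$, the proportion of $U(a,W)$ lying outside $E$ tends to zero as $w\to\infty$. So does the mean of $\norm{v(\cdot)-v(a)}$ over $U(a,W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $q\mid q'$, then in $\mathcal H$ the vector $g_{\mathfrak a}$ is the average of $g_{\mathfrak a'}$ over the reduced classes $\mathfrak a'\subseteq\mathfrak a$ modulo $q'$. Thus the maps $a\mapsto g_{a\bmod W}$, indexed by $w$, form a bounded $\mathcal H$-valued martingale on $U$. It converges in $L^2$, and its limit $v$ satisfies (1).

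Put $\delta=\ang{g_\Z,1}/2$. The mean of $\ang{v(a),1}$ is $2\delta$, so $\norm{Pv(a)}\geq\ang{v(a),1}\geq\delta$ on a set of positive measure. By Lusin's theorem, this set has a compact subset $E_0$ of positive measure on which $v$ is continuous. Then (2) holds on $E_0$, and so does (3), by compactness.

Let $E$ be the set of $a\in E_0$ for which the proportion of $U(a,W)$ outside $E_0$ tends to zero. By the martingale convergence theorem, $E_0\setminus E$ is null. This gives the first assertion in (4). The second follows from the first, together with (3) and the boundedness of $v$.
\end{proof}

\section{Multidimensional sieve weights}\label{sec3}

The two lemmas of this section are variants of calculations in~\cite[Appendix D]{GT-linear},~\cite{May},~\cite{Poly} and~\cite{BFM}. We include proofs because we need them for general local densities.

\begin{definition}[Cutoffs and weights]
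Let $J$ be a finite set. A \emph{cutoff of size $\tau$} indexed by $J$ is a smooth, compactly supported function $F\colon\R^J\to\R$ that vanishes at all $\mathbf s\in[0,\infty)^J$ with $\sum_js_j\geq\tau$, and for which
\[
\CJ(F)\coloneqq\int_{[0,\infty)^J}\Bigl(\Bigl(\prod_{j\in J}\frac{\partial}{\partial s_j}\Bigr)F\Bigr)^2\rd\mathbf s
\]
is positive. For $\mathbf n\in\Z^J$ we put
\[
\nu_F(\mathbf n)=\frac{\CL^{|J|}}{\CJ(F)}\Biggl(\sum_{\substack{d_j\mid n_j,\ (d_j,W)=1\\ (j\in J)}}\Bigl(\prod_{j\in J}\mu(d_j)\Bigr)F\Bigl(\Bigl(\frac{\log d_j}{\log R}\Bigr)_{j\in J}\Bigr)\Biggr)^2.
\]
For $I\subseteq J$, we write $F_I$ for the function obtained from $F$ by setting $s_i=0$ for all $i\in I$.
\end{definition}

Sizes add under tensor products, and $\nu_{F\otimes F'}=\nu_F\otimes\nu_{F'}$. Suppose that $F$ has size $1$. Then trivially $\nu_F\ll_FR^3$. If $\CJ(F_I)>0$ and $n_i$ is a prime exceeding $R$ for every $i\in I$, then
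\begin{equation}\label{restrict}
\nu_F(\mathbf n)=\CL^{|I|}\frac{\CJ(F_I)}{\CJ(F)}\,\nu_{F_I}\bigl((n_j)_{j\notin I}\bigr).
\end{equation}
We fix a one-variable cutoff $F_0$ of size $1$ with $F_0(0)=1$, and write $\nu=\nu_{F_0}$. Then, with absolute implied constants,
\begin{equation}\label{majorant}
f(m)\ll\nu(m)\quad\text{and}\quad f(m)\ll\CL\qquad\text{for }R<m\leq5X^2.
\end{equation}

\begin{lemma}[Sieve asymptotic]\label{sieve}
Let $F$ be a cutoff indexed by $J$. For each $p>w$, let $(\mathcal E_{p,j})_{j\in J}$ be events in a probability space with measure $\mathbf P_p$. Suppose that
\begin{equation}\label{local}
|\mathbf P_p(\mathcal E_{p,j})-p^{-1}|\leq Cp^{-2},\qquad\mathbf P_p(\mathcal E_{p,i}\cap\mathcal E_{p,j})\leq Cp^{-2}\quad(i\neq j).
\end{equation}
Expand the square in $\nu_F$, and replace each factor $\prod_j1_{[d_j,d_j']\mid n_j}$ by
\[
\prod_{p>w}\mathbf P_p\Bigl(\bigcap_{j\colon p\mid d_jd_j'}\mathcal E_{p,j}\Bigr).
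\]
Then the resulting sum equals $1+O_{C,|J|}(1/w)+o(1)$.
\end{lemma}

\begin{proof}
By Fourier inversion, $F(\mathbf s)=\int\widetilde F(\xi)\prod_je^{-(1+i\xi_j)s_j}\rd\xi$ with $\widetilde F$ a Schwartz function. Put $\alpha_j=(1+i\xi_j)/\log R$, $\alpha_j'=(1+i\xi_j')/\log R$ and
\[
z_{p,j}=p^{-\alpha_j}+p^{-\alpha_j'}-p^{-\alpha_j-\alpha_j'}.
\]
By absolute convergence, the sum in question is
\[
\frac{\CL^{|J|}}{\CJ(F)}\iint\widetilde F(\xi)\widetilde F(\xi')\prod_{p>w}\Bigl(\int\prod_{j}(1-z_{p,j}1_{\mathcal E_{p,j}})\rd\mathbf P_p\Bigr)\rd\xi\rd\xi'.
\]
By~\eqref{local}, the factor at $p$ is $1-p^{-1}\sum_jz_{p,j}+O_{C,|J|}(p^{-2})$. Let $\zeta_w$ be the zeta function with the Euler factors at $p\leq w$ removed. Then the product over $p$ equals
\[
G(\alpha,\alpha')\prod_j\frac{\zeta_w(1+\alpha_j+\alpha_j')}{\zeta_w(1+\alpha_j)\zeta_w(1+\alpha_j')},
\]
where $G$ is continuous and equal to $1+O_{C,|J|}(1/w)$ on the region where all real parts are nonnegative.

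After multiplication by $\CL$, the $j$th quotient converges pointwise to
\[
\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}.
\]
It is also $O_w((1+|\xi_j|)(1+|\xi_j'|))$, since $1/\zeta(1+\alpha)\ll|\alpha|$ for $\operatorname{Re}\alpha>0$ and $\zeta(1+\alpha_j+\alpha_j')\ll\log R$. By dominated convergence, our sum tends to
\[
\frac{G(0,0)}{\CJ(F)}\iint\widetilde F(\xi)\widetilde F(\xi')\prod_j\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}\rd\xi\rd\xi'.
\]
Applying $1/z=\int_0^\infty e^{-zs}\rd s$ to each denominator shows that the double integral is $\CJ(F)$.
\end{proof}

\begin{lemma}[Maynard's cutoffs]\label{cutoff}
Let $0<\tau,\eps<1$. There are an integer $K\geq3/\eps$ and a symmetric cutoff $F$ of size $\tau$ in $K$ variables such that $\rho=\CJ(F_{\{1\}})/\CJ(F)$ satisfies
\[
K\rho\geq\frac1\eps\qquad\text{and}\qquad\biggl|\frac{\CJ(F_{\{1,2\}})}{\rho^2\CJ(F)}-1\biggr|\leq\eps.
\]
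\end{lemma}

\begin{proof}
Choose a smooth $\eta\geq0$, compactly supported in $(0,\infty)$, such that $\int\eta^2=1$, $\int y\eta(y)^2\rd y\leq1/4$, and $M=\int\eta$ satisfies $\tau M^2\geq2/\eps$. This is possible by smoothing and normalising the function $\sqrt a/y$ on $[a,ae^{1/(8a)}]$ with $a$ small. Indeed, for that function the three integrals are $1-e^{-1/(8a)}$, $1/8$ and $1/(8\sqrt a)$.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put
\[
\phi(\mathbf s)=\chi\Bigl(\frac1\tau\sum_js_j\Bigr)\prod_{j=1}^K\eta(Ks_j/\tau).
\]
Let $F$ be symmetric, smooth and compactly supported, and equal to $\int_{\mathbf s'\geq\mathbf s}\phi(\mathbf s')\rd\mathbf s'$ near $[0,\infty)^K$. The mixed derivative of $F_I$ is $\pm\int\phi\rd\mathbf s_I$. Hence, if $\Xi_j$ are independent random variables with density $\eta^2$, then
\[
\CJ(F_I)=\Bigl(\frac\tau K\Bigr)^{K+|I|}\,\mathbf E\biggl[\biggl(\int\chi\Bigl(\frac1K\sum_{j\notin I}\Xi_j+\frac1K\sum_{i\in I}y_i\Bigr)\prod_{i\in I}\eta(y_i)\rd y_i\biggr)^2\biggr].
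\]
The $\Xi_j$ have mean at most $1/4$. For $|I|\leq2$, the law of large numbers shows that the expectation tends to $M^{2|I|}$ as $K\to\infty$. Thus $\CJ(F_I)/\CJ(F)\sim(\tau M^2/K)^{|I|}$, and any large $K$ will do.
\end{proof}

\section{Two-point correlations under sieve weights}\label{sec4}

We call $u\in\Zh^4$ \emph{transverse} to $k\in\Z^4$ if the ideal of $\Z_p$ generated by the $2\times2$ minors of the matrix $(u,k)$ is nonzero for every $p$, and equals $\Z_p$ for all large $p$. The main result of this section is the following.

\begin{proposition}[Two-point correlation]\label{twopoint}
Let $k\in\Z^4\setminus\{0\}$, and let $\CK\subseteq\Z^4$ be a finite set of vectors, none of which lies on the line $\R k$. Let $F$ be a cutoff of size $1$ indexed by $\CK$, and put
\[
\Psi(x)=\nu_F\bigl((Q(x+k'))_{k'\in\CK}\bigr).
\]
Let $u\in\Zh^4$ be transverse to $k$, and suppose that $a=Q(u)$ and $a'=Q(u+k)$ lie in $E$. Then, with an absolute implied constant,
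\[
\limsup_{w\to\infty}\limsup_{X\in\mathcal X}\Bigl|\E_{x\equiv u}\Psi(x)f(Q(x))f(Q(x+k))-\ang{v(a),M_{|k|}v(a')}\Bigr|\ll|k|^{-1/2}.
\]
\end{proposition}

\subsection{Local lemmas}

\begin{lemma}[Points modulo $p$]\label{modp}
Let $p$ be odd, let $m,m'\in\F_p$ and let $k\in\F_p^4\setminus\{0\}$.
\begin{enumerate}
\item The equation $Q(x)=m$ has $p^3-p+p^21_{m=0}$ solutions in $\F_p^4$.
\item The system $Q(x)=m$, $Q(x+k)=m'$ has $O(p^2)$ solutions. It has $p^2+O(p)$ solutions if $Q(k)\neq0$ or $m\neq m'$.
\item If $h,k\in\F_p^4$ have nonzero Gram determinant, then $O(p)$ points $x$ have prescribed values of $Q(x)$, $h\cdot x$ and $k\cdot x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the classical count for a quaternary form of square discriminant. In (2), the second equation prescribes $2k\cdot x=m'-m-Q(k)$. If $Q(k)\neq0$, we are counting representations by a nondegenerate ternary form, of which there are $p^2+O(p)$. If $Q(k)=0$, choose coordinates in which $Q=2y_1y_2+Q'(y_3,y_4)$ and $k\cdot x=y_2$. There are then $p^2$ solutions if $y_2\neq0$, and $O(p^2)$ otherwise. In (3) we are counting representations by a nondegenerate binary form.
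\end{proof}

\begin{lemma}[Linearisation]\label{hensel}
Let $\ell\colon\Z_p^4\to\Z_p^j$ be linear and let $\xi\in p\,\ell(\Z_p^4)$. Then $z\mapsto\ell(z)+Q(z)\xi$ sends the Haar probability measure of $\Z_p^4$ to that of $\ell(\Z_p^4)$. In particular, if $Q(u)\in\Z_p^\times$ and $0\neq q\in2p\Z_p$, and $x$ is uniform on $u+q\Z_p^4$, then $Q(x)$ is uniform on $Q(u)+2q\Z_p$.
\end{lemma}

\begin{proof}
Write $\xi=\ell(pz_0)$. The map is the composition of $\ell$ with the isometry $z\mapsto z+pQ(z)z_0$ of $\Z_p^4$. For the last claim, use $Q(u+qz)=Q(u)+q(2u\cdot z+qQ(z))$.
\end{proof}

\begin{lemma}[Mean of the sieve weight]\label{mean}
Let $\CK\subseteq\Z^4$ be finite, let $F$ be a cutoff of size $3$ indexed by $\CK$, and let $u\in\Zh^4$. Let $\Omega\geq0$ be a compactly supported Lipschitz function on $\R^4$. If $w$ is large in terms of $\CK$, then
\[
\sum_{x\equiv u\ (\mathrm{mod}\ W)}\Omega(x/X)\,\nu_F\bigl((Q(x+k))_{k\in\CK}\bigr)=\bigl(1+O_{|\CK|}(1/w)+o(1)\bigr)\frac{X^4}{W^4}\int\Omega.
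\]
\end{lemma}

\begin{proof}
Expanding the square gives $O(R^7)$ terms. Each imposes a condition on $x$ modulo some $q\leq R^6$ coprime to $W$. We may replace this condition by its density, and the sum by an integral, at a cost of $O(qX^3)$. Now apply Lemma~\ref{sieve} to the events $Q(x+k)=0$ in $\F_p^4$. They satisfy~\eqref{local} by Lemma~\ref{modp}.
\end{proof}

\subsection{Averaging along fibres}

For the rest of this section we adopt the hypotheses of Proposition~\ref{twopoint}, and take $w$ large in terms of $k$, $\CK$ and $u$. Write $k=Dh$ with $D\in\N$ and $h\in\Z^4$ primitive, and put
\[
\Pi(x)=(Q(x),h\cdot x).
\]
For $y=(m,s)$, let $m'=m+2Ds+|k|^2$, so that $m'=Q(x+k)$ when $y=\Pi(x)$. Put $\psi^*(y)=\psi(\sqrt{m_+}/X)$.

The image under $\Pi$ of Lebesgue measure on $\R^4$ has density
\[
\kappa_\infty(m,s)=\frac{2\pi}{|h|}\Bigl(m-\frac{s^2}{|h|^2}\Bigr)_+^{1/2}.
\]
Given a residue class $\mathfrak u=u_0+q\Z^4$, restrict the Haar measure of $\Z_p^4$ to $u_0+q\Z_p^4$, without renormalising. Let $\kappa_{p,\mathfrak u}$ be the density on $\Z_p^2$ of the image of this measure under $\Pi$. Let $N_{\mathfrak u}(y)$ be the number of $x\in\mathfrak u$ with $\Pi(x)=y$. The following lemma is proved in Appendix~\ref{app}.

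\begin{lemma}[Pairs in a common fibre]\label{pairs}
The densities $\kappa_{p,\mathfrak u}$ exist in $L^2(\Z_p^2)$, and $\int\kappa_{p,\mathfrak u}^2\ll_hp^{-5}$ if $\mathfrak u$ is a class modulo $p$. For any classes $\mathfrak u,\mathfrak u'$ modulo $q\leq X^{1/4}$, we have
\[
\sum_{y\in\Z^2}\psi^*(y)^2N_{\mathfrak u}(y)N_{\mathfrak u'}(y)=\int_{\R^2}(\psi^*\kappa_\infty)^2\cdot\prod_p\int_{\Z_p^2}\kappa_{p,\mathfrak u}\kappa_{p,\mathfrak u'}+O_h(X^{5-1/20}).
\]
\end{lemma}

Now let $\mathfrak u$ be the class of $u$ modulo $W$. We have
\[
\Pi(u+Wz)=\Pi(u)+W\bigl((2u\cdot z,h\cdot z)+Q(z)(W,0)\bigr).
\]
By transversality, there is an integer $e\geq0$ such that the image of $z\mapsto(2u\cdot z,h\cdot z)$ contains $p^e\Z_p^2$ for every $p$. For $w>e$, Lemma~\ref{hensel} therefore gives, on $\Z^2$,
\[
\prod_{p\leq w}\kappa_{p,\mathfrak u}=W^{-4}\Delta\,1_\Gamma,
\]
where $\Gamma$ is a coset of a lattice containing $W^2\Z^2$, and $\Delta$ is the index of that lattice in $\Z^2$. We shall compare
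\[
N(y)=\sum_{\substack{x\in\mathfrak u\\ \Pi(x)=y}}\Psi(x)\qquad\text{with}\qquad\kappa(y)=W^{-4}\Delta\,1_\Gamma(y)\kappa_\infty(y).
\]

\begin{lemma}[The sieve weight averages out]\label{variance}
We have
\[
\sum_{y\in\Z^2}\psi^*(y)f(m)f(m')\,|N(y)-\kappa(y)|\ll_{k,\CK}\bigl(w^{-1/2}+o(1)\bigr)\frac{X^4}{W^4}.
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $k$ and $\CK$. Put $\widetilde\nu(y)=\nu(m)\nu(m')$ and
\[
S=W^{-8}\Delta\int(\psi^*\kappa_\infty)^2\asymp W^{-8}\Delta X^5.
\]
We claim that each of the sums
\[
S_1=\sum_y(\psi^*)^2\widetilde\nu\kappa^2,\qquad S_2=\sum_y(\psi^*)^2\widetilde\nu\kappa N,\qquad S_3=\sum_y(\psi^*)^2\widetilde\nu N^2
\]
equals $(1+O(1/w)+o(1))S$.

For $S_1$, note that $X^{-2}(\psi^*\kappa_\infty)^2$ is a fixed Lipschitz function of $(m/X^2,s/X)$. We argue as in Lemma~\ref{mean}, using the independent events $p\mid m$ and $p\mid m'$. The sum $S_2$ is a sum over $x\in\mathfrak u$, and $\kappa_\infty(\Pi(x))$ is a constant multiple of the distance from $x$ to $\R h$. So the claim for $S_2$ follows from Lemma~\ref{mean} with the cutoff $F\otimes F_0\otimes F_0$.

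The sum $S_3$ runs over pairs $x,\widetilde x\in\mathfrak u$ with $\Pi(x)=\Pi(\widetilde x)$, and its sieve weight has the cutoff $F\otimes F\otimes F_0\otimes F_0$. Expanding gives $O(R^9)$ terms. In each of them the pair $(x,\widetilde x)$ is confined to at most $q^8$ classes modulo $Wq$, where $q\leq R^8$ is squarefree and coprime to $W$. We apply Lemma~\ref{pairs} to each class. The errors add up to $O(R^{74}X^{5-1/20})=o(S)$, and the real place and the primes $p\leq w$ contribute the factor $S$. A prime $p>w$ contributes through the measure
\[
\lambda_p(\mathfrak v,\mathfrak v')=\int\kappa_{p,\mathfrak v}\kappa_{p,\mathfrak v'}\qquad(\mathfrak v,\mathfrak v'\in\F_p^4),
\]
which is supported on $\mathcal V_p=\{(\mathfrak v,\mathfrak v')\colon\Pi(\mathfrak v)=\Pi(\mathfrak v')\}$.

If $\mathfrak v\notin\F_ph$, then $\kappa_{p,\mathfrak v}=p^{-2}1_{\Pi(\mathfrak v)+p\Z_p^2}$ by Lemma~\ref{hensel}. Hence $\lambda_p$ gives mass $p^{-6}$ to every point of $\mathcal V_p$ outside $(\F_ph)^2$. There are $p$ other points, each of mass $O(p^{-5})$. By Lemma~\ref{modp}(2), every fibre of $\Pi$ over $\F_p$ has $p^2+O(p)$ points. The mean fibre size is exactly $p^2$, so $\lambda_p$ has total mass $1+O(p^{-2})$.

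The relevant events are $Q(x+k')=0$ for $k'\in\CK\cup\{0,k\}$, and $Q(\widetilde x+k')=0$ for $k'\in\CK$. By parts (1) and (2) of Lemma~\ref{modp}, each holds at $p^5+O(p^4)$ points of $\mathcal V_p$, and two events involving the same variable hold together at $O(p^4)$ points. For one event in $x$ and one in $\widetilde x$, there are $O(p^3)$ choices of $x$. There are then $O(p)$ choices of $\widetilde x$, by part (3), since $k'\notin\R h$ and $p$ is large. Thus~\eqref{local} holds for the normalisation of $\lambda_p$, and Lemma~\ref{sieve} proves the claim for $S_3$.

Consequently,
\[
\sum_y(\psi^*)^2\widetilde\nu(N-\kappa)^2=S_3-2S_2+S_1\ll(1/w+o(1))W^{-8}\Delta X^5.
\]
The function $\psi^*(N-\kappa)$ is supported on the points of $\Gamma$ with $X^2/16\leq m\leq4X^2$ and $|s|\leq2|h|X$. As with $S_1$, the sum of $\widetilde\nu$ over these points is $O(X^3/\Delta)$. The lemma follows from~\eqref{majorant} and the Cauchy--Schwarz inequality.
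\end{proof}

\subsection{Passing to the dense model}

\begin{proof}[Proof of Proposition~\ref{twopoint}]
By Lemma~\ref{variance}, we may replace the average in the statement by
\[
\Sigma=\frac{\Delta}{VX^4}\sum_{y\in\Gamma}\psi^*(y)\kappa_\infty(y)f(m)f(m').
\]
Let $q=2DW^2$, which has the same prime factors as $W$. The image of $\Gamma$ under $(m,s)\mapsto(m,m')$ is a coset of a lattice of index $2D\Delta$ containing $q\Z^2$. It is therefore a union of $q^2/(2D\Delta)$ products $\mathfrak a\times\mathfrak a'$ of classes modulo $q$. Write $\mathbf E$ for the average over these pairs. With $r=\sqrt m$, the formula for $\kappa_\infty$ gives
\[
\Sigma=\mathbf E\sum_{m\in\mathfrak a}\sum_{m'\in\mathfrak a'}\frac{\varphi(q)^2\theta(m)\theta(m')}{4r^2}\cdot\frac{\omega(r/X)}{X}\cdot\frac1{|k|}\,\sigma\Bigl(\frac{m'-m-|k|^2}{2r|k|}\Bigr).
\]

Group the terms according to $j=\lfloor\sqrt m\rfloor$ and $j+i=\lfloor\sqrt{m'}\rfloor$. For large $X$, only $|i|\leq|k|+2$ contribute, and the argument of $\sigma$ is $(i+O(1))/|k|$. Since $\sigma$ is H\"older continuous of exponent $1/2$, we deduce from~\eqref{bt} that
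\begin{align*}
\Sigma&=\mathbf E\,\frac1{|k|}\sum_i\sigma(i/|k|)\frac1X\sum_j\omega(j/X)g_{\mathfrak a}(j)g_{\mathfrak a'}(j+i)+O(|k|^{-1/2})+o(1)\\
&=\mathbf E\,\ang{g_{\mathfrak a},M_{|k|}g_{\mathfrak a'}}+O(|k|^{-1/2})+o(1),
\end{align*}
with absolute constants in the $O$-terms.

The pair $(\mathfrak a,\mathfrak a')$ is distributed as $(Q(x),Q(x+k))$ modulo $q$, with $x$ uniform on $u+W\Zh^4$. By Lemma~\ref{hensel}, the class $\mathfrak a$ is therefore uniform among the classes modulo $q$ that are congruent to $a$ modulo $2W$. By Proposition~\ref{model}(1), the quantity $\mathbf E\norm{g_{\mathfrak a}-v(a)}$ is at most twice the mean of $\norm{v(\cdot)-v(a)}$ over $U(a,W)$. This tends to zero as $w\to\infty$, by Proposition~\ref{model}(4). The same applies to $\mathfrak a'$ and $a'$, and the proposition follows.
\end{proof}

\section{Hitting every block}\label{sec5}

We now fix the parameters of the construction. Choose $a_0\in E$. Every $p$-adic integer is a sum of four squares, so there are $t\in\{0,1\}^4$ and $\beta_0\in\Zh^4$ with $Q(2\beta_0+t)=a_0$.

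Let $0<\eps<1$ be sufficiently small in terms of $\delta$, and put $\eps_i=4^{-i}\eps$ for $i\geq1$. Let $K_i$, $F^{(i)}$ and $\rho_i$ be given by Lemma~\ref{cutoff} with parameters $2^{-i}$ and $\eps_i$. Let $q_i$ and $L_i\geq\eps_i^{-2}$ be given by Proposition~\ref{model}(3) with parameter $\eps_i$.

\begin{definition}[Configuration]\label{config}
Let $n\geq0$. A \emph{configuration} $(H_1,\dots,H_n;\beta)$ consists of a point $\beta\in\Zh^4$ and disjoint sets $H_i\subseteq\Z^4$ with $|H_i|=K_i$, such that the following hold for $H=H_1\cup\dots\cup H_n$.
\begin{enumerate}
\item No three points of $H$ are collinear. Each point of $H_i$ is at distance at least $L_i$ from all other points of $H_1\cup\dots\cup H_i$.
\item We have $b\equiv\beta\pmod{q_i}$ for all $b\in H_i$.
\item We have $Q(2\beta+t)\in E$, and $Q(\beta+b+t)\in E$ for all $b\in H$.
\item The vector $\beta+b+t$ is transverse to $b'-b$ for all distinct $b,b'\in H$.
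\end{enumerate}
\end{definition}

In particular, $\beta_0$ on its own is a configuration with $n=0$.

\begin{proposition}[Every block is hit]\label{hitting}
Let $(H_1,\dots,H_n;\beta)$ be a configuration. If $w$ is large enough, and $X\in\mathcal X$ is large enough in terms of $w$, then at least $X^3$ points $c\in\Z^4$ with $|c|\leq2X$ and $c\equiv\beta\pmod W$ satisfy~\eqref{hit}.
\end{proposition}

\begin{proof}
We may assume that $n\geq1$. Index the variables of $F^{(i)}$ by $H_i$, and put $F=F^{(1)}\otimes\dots\otimes F^{(n)}$. This is a cutoff of size $1$ indexed by $H$. For real functions on $\Z^4$, define the positive semidefinite form
\[
[Y,Y']=\E_{c\equiv\beta}\,\nu_F\bigl((Q(b+c+t))_{b\in H}\bigr)Y(c)Y'(c),
\]
with associated seminorm $\norm{\cdot}_*$. For $b\in H_i$, let
\[
Y_b(c)=\frac{f(Q(b+c+t))}{\rho_i\CL},\qquad\text{and put}\qquad Z_i=\frac1{K_i}\sum_{b\in H_i}Y_b.
\]
Let $\alpha=\norm{Pv(Q(2\beta+t))}$, so that $\delta\leq\alpha\leq5$. We claim that, for $w$ and then $X$ large enough,
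\begin{equation}\label{gram}
[Z_i,Z_j]=\alpha^2+O(\eps_i)\qquad(1\leq i\leq j\leq n),
\end{equation}
with an absolute implied constant.

Let $b\in H_i$ and $b'\in H_j$ be distinct. The ratio $\CJ(F_{\{b,b'\}})/(\rho_i\rho_j\CJ(F))$ equals $1$ if $i\neq j$, and is $1+O(\eps_i)$ if $i=j$. By~\eqref{restrict}, the quantity $[Y_b,Y_{b'}]$ is this ratio multiplied by
\[
\E_{c\equiv\beta}\,\nu_{F_{\{b,b'\}}}\bigl((Q(b''+c+t))_{b''\neq b,b'}\bigr)f(Q(b+c+t))f(Q(b'+c+t)).
\]
Substitute $x=b+c+t$. This changes the weight $\psi$ by $O(1/X)$, and hence the average by $o(1)$. We may now apply Proposition~\ref{twopoint} with $k=b'-b$, $u=\beta+b+t$ and $\CK=(H\setminus\{b,b'\})-b$. Here $|k|\geq L_j\geq\eps_j^{-2}$. The elements $a$ and $a'$ of $E$ are congruent to $Q(2\beta+t)\in E$ modulo $q_i$ and $q_j$ respectively. So Proposition~\ref{model}(3) gives $\ang{v(a),M_{|k|}v(a')}=\alpha^2+O(\eps_i)$, and therefore
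\[
[Y_b,Y_{b'}]=\alpha^2+O(\eps_i).
\]

For the diagonal terms, \eqref{restrict},~\eqref{majorant} and Lemma~\ref{mean} give
\[
[Y_b,Y_b]\ll\frac1{\rho_i}\E_{c\equiv\beta}\,\nu_{F_{\{b\}}}\bigl((Q(b''+c+t))_{b''\neq b}\bigr)\nu(Q(b+c+t))\ll\frac1{\rho_i}.
\]
These terms contribute $O(1/(K_i\rho_i))=O(\eps_i)$ to $[Z_i,Z_i]$. Since also $1/K_i\leq\eps_i$, this proves~\eqref{gram}.

It follows that $\norm{Z_1}_*\geq\alpha-O(\sqrt\eps)$ and $\norm{Z_{i+1}-Z_i}_*\ll2^{-i}\sqrt\eps$. Put $Z=\min_iZ_i\geq0$. Since $0\leq Z_1\leq Z+\sum_{i<n}|Z_{i+1}-Z_i|$, we obtain
\[
\norm Z_*\geq\alpha-O(\sqrt\eps)\geq\delta/2,
\]
provided that $\eps$ is small in terms of $\delta$ alone. The sieve weight is $O_F(R^3)$ and $Z\ll1/\rho_1$. Hence $Z(c)>0$ for $\gg_{F,w}X^4R^{-3}$ of the points $c$ in the average, which is more than $X^3$ for large $X$. Each such point satisfies~\eqref{hit}.
\end{proof}

\section{Construction of the infinite sumset}\label{sec6}

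The next lemma shows that a new block can always be accommodated by moving $\beta$ within a residue class. It is important that the threshold for $w$ does not depend on the new block.

\begin{lemma}[Extending a configuration]\label{extend}
Let $(H_1,\dots,H_n;\beta)$ be a configuration, and let $w$ be large enough in terms of it. Let $H_{n+1}\subseteq\Z^4\setminus H$ consist of $K_{n+1}$ points congruent to $\beta$ modulo $W$. Suppose that Definition~\ref{config}(1) holds for $H_1,\dots,H_{n+1}$. Then $(H_1,\dots,H_{n+1};\beta')$ is a configuration for some $\beta'\in\Zh^4$.
\end{lemma}

\begin{proof}
We may assume that $q_1,\dots,q_{n+1}$ divide $W$. Let $\mathcal G$ consist of the polynomial $Q(2\xi+t)$ and the polynomials $Q(\xi+b+t)$ with $b\in H\cup H_{n+1}$. Its size $n_0=|H|+K_{n+1}+1$ does not depend on the choice of $H_{n+1}$.

Choose $\beta'=(\beta'_p)_p$ at random, with independent coordinates. For $p\leq w$, let $\beta'_p$ be uniform on $\beta+W\Z_p^4$. For $p>w$, let it be uniform on the subset of $\Z_p^4$ where every member of $\mathcal G$ is a unit. This subset has measure $1-O(n_0/p)\geq1/2$.

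Condition (2) of Definition~\ref{config} always holds. Condition (4) holds almost surely. Indeed, for given $b\neq b'$, the minors all vanish in $\Z_p$ with probability zero. For large $p$ they all vanish modulo $p$ with probability $O(p^{-3})$, so the Borel--Cantelli lemma applies.

It remains to secure (3) with positive probability. Fix $G\in\mathcal G$. We claim that, for $p>w$, the law of $G(\beta'_p)$ is within $O(n_0^2p^{-2})$ of the Haar measure on $\Z_p^\times$ in total variation.

Over $\Z_p$, each member of $\mathcal G$ is a unit multiple of a translate of $Q$, so we may assume that $G=Q$. Let $k_1,\dots,k_r$ be the distinct nonzero residues modulo $p$ of the other translation vectors. Let $m\in\F_p^\times$. By Lemma~\ref{modp} and inclusion--exclusion, the number of $x\in\F_p^4$ with $Q(x)=m$ and $Q(x+k_i)\neq0$ for all $i$ is
\[
p^3-rp^2+O(n_0p+e_m).
\]
Here $e_m$ counts the triples $(x,i,j)$ with $i\neq j$, $Q(x)=m$ and $Q(x+k_i)=Q(x+k_j)=0$. By Lemma~\ref{modp}(2), we have $\sum_me_m\ll n_0^2p^2$. Within each class modulo $p$, the law of $Q(\beta_p')$ is uniform by Lemma~\ref{hensel}. This proves the claim.

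Summing over $p>w$, and using Lemma~\ref{hensel} for $p\leq w$, we find that the law of $G(\beta')$ is within $O(n_0^2/w)$ of the uniform measure on a class of $U$ modulo $2W$ or $4W$. This class lies in $U(a,W)$, where $a$ is one of the finitely many elements of $E$ appearing in condition (3) of the given configuration. (For $b\in H_{n+1}$ we may take $a=Q(2\beta+t)$, because $b\equiv\beta\pmod W$.)

The probability that $G(\beta')\notin E$ is therefore at most $O(n_0^2/w)$ plus four times the proportion of $U(a,W)$ outside $E$. By Proposition~\ref{model}(4), this is at most $1/(2n_0)$ when $w$ is large, uniformly in $H_{n+1}$. The union bound over $\mathcal G$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct inductively configurations $(H_1,\dots,H_n;\beta_n)$ and finite rooted trees $\mathcal T_0\subset\mathcal T_1\subset\cdots$ with the following properties.
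\begin{enumerate}
\item The vertices of $\mathcal T_n$ other than the root are the points of $H_1\cup\dots\cup H_n$.
\item The set of children of any vertex is either empty or one of the blocks $H_i$.
\item If $b$ is a proper ancestor of $b'$ and is not the root, then $Q(b+b'+t)\in\CA$.
\end{enumerate}
For $n=0$ we take $\beta_0$ and the tree consisting of the root alone.

Suppose that stage $n$ is complete. Choose $w$ large enough for both Proposition~\ref{hitting} and Lemma~\ref{extend}, and then choose $X\in\mathcal X$ large. Let $c$ be one of the points supplied by Proposition~\ref{hitting}. Starting from the root, move repeatedly to a child $b$ with $Q(b+c+t)\in\CA$. By~\eqref{hit} and property (2), such a child exists until a leaf is reached. By the pigeonhole principle, at least $X^3/|\mathcal T_n|$ of the points $c$ lead to the same leaf $z$.

From these points we select $K_{n+1}$ new ones greedily, subject to Definition~\ref{config}(1). This is possible because each choice need only avoid boundedly many lines and balls of bounded radius, which contain $O_n(X)$ candidates. Call the resulting set $H_{n+1}$, and attach it to $\mathcal T_n$ as the set of children of $z$. Properties (1)--(3) persist, and Lemma~\ref{extend} provides $\beta_{n+1}$.

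The union of the trees $\mathcal T_n$ is infinite, and each of its vertices has finitely many children. By K\H{o}nig's lemma it has an infinite path starting at the root. By property (3), the other vertices of this path form the required set $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (1), apply Theorem~\ref{main} to the primes congruent to $1$ modulo $4$. Two elements of $B$ are congruent modulo $2$, so $Q(t)\equiv1\pmod4$. After permuting the coordinates we may take $t=(1,0,0,0)$, and we identify $\Z^4$ with the quaternions having integer coordinates.

For the remaining assertions, split the set given by Theorem~\ref{main} into two infinite sets $B_1$ and $B_2$. Then $Q$ takes values in $\CA$ on $B_1+(B_2+t)$. For (2), take the sets $B_1$ and $-B_2-t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plane}]
For $k\in\Z^2\setminus\{0\}$, let $S_k$ be the set of primes of the form $|x|^2$, with $x\in\Z^2$ such that $|x+k|^2$ is also prime. The upper bound sieve gives $|S_k\cap[1,N]|\ll_kN/(\log N)^2$. Hence there is a set $S$ of primes, of relative density zero, that contains all but finitely many elements of each $S_k$. Let $\CA$ consist of the primes outside $S$. For each $k\neq0$, only finitely many $x\in\Z^2$ have both $|x|^2$ and $|x+k|^2$ in $\CA$, as required.
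\end{proof}

\appendix

\section{Counting pairs of points in a common fibre}\label{app}

Here we prove Lemma~\ref{pairs} by the circle method, keeping track of the dependence on the modulus.

\begin{proof}[Proof of Lemma~\ref{pairs}]
Implied constants may depend on $h$. Choose a basis $e_0,\dots,e_3$ of $\Z^4$ with $h\cdot e_0=1$ and $h\cdot e_i=0$ for $i\geq1$. Write $x=se_0+\sum_{i=1}^3z_ie_i$ and $Q_s(z)=Q(x)$. The quadratic part of $Q_s$ is a positive definite ternary form that does not depend on $s$.

Let $\mathfrak u$ have coordinates $(s_0,z_0)$ modulo $q$. We may assume that $\mathfrak u'$ has the same first coordinate $s_0$, since otherwise the sum and the main term both vanish. For $s\in\Z$ with $|s|\leq2|h|X$, put
\begin{align*}
S_{\mathfrak u}(\alpha;s)&=\sum_{z\equiv z_0\ (\mathrm{mod}\ q)}\psi(|x|/X)e(\alpha Q_s(z)),\\
G_{\mathfrak u}(a/r;s)&=(qr)^{-3}\sum_{\substack{z\ (\mathrm{mod}\ qr)\\ z\equiv z_0\ (\mathrm{mod}\ q)}}e(aQ_s(z)/r),\\
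I(\gamma;s)&=\int_{\R^3}\psi(|x|/X)e(\gamma Q_s(z))\rd z,
\end{align*}
where $(a,r)=1$. The sum to be evaluated is $\sum_{s\equiv s_0}\int_0^1S_{\mathfrak u}(\alpha;s)\overline{S_{\mathfrak u'}(\alpha;s)}\rd\alpha$.

Let $\mathfrak M(Y)$ be the set of $\alpha\in\R/\Z$ for which some multiple $r\alpha$ with $1\leq r\leq Y$ is within $YX^{-2}$ of an integer. It has measure $O(Y^2X^{-2})$, and $\mathfrak M(X)=\R/\Z$ by Dirichlet's theorem. We use the estimates
\begin{equation}\label{weyl}
\begin{gathered}
S_{\mathfrak u}(\alpha;s)\ll X^3Y^{-7/5}\qquad(\alpha\notin\mathfrak M(Y),\ X^{1/10}\leq Y\leq X),\\
G_{\mathfrak u}(a/r;s)\ll r^{-7/5},\qquad I(\gamma;s)\ll X^3(1+|\gamma|X^2)^{-7/5}.
\end{gathered}
\end{equation}
For a nonsingular ternary quadratic form on a box, these are the standard Weyl bounds~\cite[Lemmas 4.3, 5.2 and 5.4]{Birch}, valid with any exponent below $3/2$. Being proved by differencing, they are uniform in added real linear terms. Our congruence condition is an average of linear phases. Our smooth weight is, on a box of side $O(X)$, a superposition of linear phases of total mass $O(1)$. Hence~\eqref{weyl} holds uniformly in $s$, $q$ and $\mathfrak u$.

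Let $Y=X^{1/10}$. Summing dyadically, we find that the complement of $\mathfrak M(Y)$ contributes $O(X^4Y^{-4/5})$ for each $s$. On $\mathfrak M(Y)$, splitting $z$ into classes modulo $qr$ gives
\[
S_{\mathfrak u}(a/r+\gamma;s)=G_{\mathfrak u}(a/r;s)I(\gamma;s)+O(qYX^2).
\]
The error here contributes $O(qY^3X^3)$. Extending each integral over $\gamma$ to $\R$ costs a total of $O(X^4Y^{-4/5})$, by~\eqref{weyl}. Thus
\[
\int_0^1S_{\mathfrak u}\overline{S_{\mathfrak u'}}\rd\alpha=\mathfrak I(s)\sum_{r\leq Y}\sum_{a\in(\Z/r\Z)^\times}G_{\mathfrak u}(a/r;s)\overline{G_{\mathfrak u'}(a/r;s)}+O(X^{4-1/20}),
\]
where, by Plancherel's theorem,
\[
\mathfrak I(s)=\int_\R|I(\gamma;s)|^2\rd\gamma=\int_\R(\psi^*\kappa_\infty)^2(m,s)\rd m.
\]

The function $\mathfrak I$ is supported on $|s|\ll X$ and has Lipschitz constant $O(X^3)$. The sums $G_{\mathfrak u}(a/r;s)$ have period $r$ in $s$. We sum over $s\equiv s_0\pmod q$ by splitting into classes modulo $qr$, and then complete the sum over $r$. Up to an error $O(X^{5-1/20})$, the result is
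\[
\int_{\R^2}(\psi^*\kappa_\infty)^2\cdot\int_{s_0+q\Zh}\ \sum_{a/r\in\mathbb Q/\Z}G_{\mathfrak u}(a/r;s)\overline{G_{\mathfrak u'}(a/r;s)}\rd s.
\]

By the Chinese remainder theorem, the second factor is an absolutely convergent product over primes. For fixed $s$, the local sums at $p$ are the Fourier coefficients of the image under $Q_s$ of Haar measure restricted to $z_0+q\Z_p^3$. They are square summable, uniformly in $s$, by~\eqref{weyl}. So $\kappa_{p,\mathfrak u}$ exists in $L^2$, and Plancherel's theorem on $\Z_p$ identifies the factor at $p$ as $\int\kappa_{p,\mathfrak u}\kappa_{p,\mathfrak u'}$.

Finally, if $q=p$, then we also have the trivial bound $|G_{\mathfrak u}|\leq p^{-3}$. Hence
\[
\int\kappa_{p,\mathfrak u}^2\ll\frac1p\sum_{i\geq0}p^i\min\bigl(p^{-6},p^{-14i/5}\bigr)\ll p^{-5}.\qedhere
\]
\end{proof}

\end{document}
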